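\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ptop}{\psi_{\mathrm{top}}}
\newcommand{\eb}{\mathbf{e}}

\begin{document}
\title[Steady Rayleigh-B\'enard bounds]
{A bound below the two-fifths law for steady Rayleigh-B\'enard convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every steady state and traveling wave of the two-dimensional Rayleigh-B\'enard system with stress-free boundary conditions is shown to satisfy $\Nu\le C\,\Ra^{9/23}(\log \Ra)^{24/23}$, with $C$ uniform when the Prandtl number and aspect ratio are bounded above. Nothing is assumed about the symmetry of the flow or the number of its cells. The best exponent known previously is $2/5$. The domain is first split into cores, where temperature and vorticity are nearly constant, and a set on which the stream function is small. A shift of the stream function is then positive and superharmonic wherever the vorticity is large and positive. The resulting Hardy inequality bounds the vorticity pointwise, and this bounds the heat flux. The classical exponent $1/3$ is obtained for steady states with a bounded number of plumes per unit length. General time-dependent solutions are not covered.
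\end{abstract}

\maketitle

\section{Introduction}

Bounds on the global attractor of the two-dimensional Rayleigh-B\'enard problem that grow like powers of the Rayleigh number $\Ra$ were obtained in \cite{CJTW} for stress-free boundary conditions. The earlier bounds for no-slip conditions are exponential \cite{FMT}. The gain comes from the enstrophy balance, which had already given $\Nu\lesssim\Ra^{5/12}$ for the Nusselt number \cite{WD}. The computations in \cite{CJTW} leave a wide gap between the rigorous powers and the observed ones, and the power of most physical interest is that of $\Nu$. It was recently lowered to $2/5$ by Ding, Jin, Li and Wen \cite{DJLW}, who used the fourth moment of the vorticity. Steady rolls, on the other hand, have $\Nu\sim\Ra^{1/3}$ according to asymptotic analysis \cite{CC} and computation \cite{WGLCD}. They carry more heat than the unsteady flows with which they have been compared, and it has been conjectured that steady states maximize $\Nu$ among all solutions (see \cite{WGD}). Yet it is open whether even steady states can exceed the power $1/3$, and to our knowledge nothing better than $2/5$ has been proved for them. In this paper we lower the exponent to $9/23=0.391\ldots$ for all steady states and traveling waves.

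The following scaling picture, which is not used in the proofs, shows where the gain comes from. Buoyancy can sustain vorticity of size $M$ only over lengths of at least $M/\Ra$. A row of such eddies along a plate has enstrophy $M^3/\Ra$ per unit length, and the energy balance limits this to $\Ra\,\Nu$. Together with $\Nu^2\lesssim M$, this gives the power $2/5$. Across each of these eddies the stream function varies by $M^3/\Ra^2$. In a steady flow, however, the temperature is homogenized inside any eddy across which the stream function varies by much more than the square root of the circulation. Buoyancy then exerts no torque there. The circulation is at most of order $(\Ra\,\Nu)^{1/2}$, so we expect $M^3\lesssim\Ra^2(\Ra\,\Nu)^{1/4}$, which gives $9/23$.

The results are stated in Section \ref{StateSect} and proved in Section \ref{AprioriSect}. Homogenization inside closed streamlines is the Prandtl--Batchelor principle \cite{Bat,RY}. Rigorous forms of it are known for vanishing viscosity limits \cite{FGLT,DIN,GXX} and for a scalar in a given cellular flow \cite{Hei,NPR}. Here the flow is unknown and may have any number of cells, so we prove an estimate that depends on the flow only through the $L^1$ norm of its vorticity. Testing with functions of the stream function is standard in the study of cellular flows \cite{FP}, and following level curves by the maximum principle goes back to \cite{GW,Ami}. The main new step is in Section \ref{VortSect}. There the constancy of vorticity in the cores fixes the sign of a shifted stream function, which then serves as the ground state in a Hardy inequality. We pass from vorticity to heat flux by averaging over a thin layer, as in \cite{OS,DJLW}.

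We do not reach $1/3$ without a hypothesis on the flow, and we do not improve on \cite{DJLW} for general time-dependent solutions. Section \ref{ImplSect} describes what the results imply and what remains open.

\section{Preliminaries}\label{PrelimSect}

Let $\Omega=(\mathbb{R}/L\mathbb{Z})\times(0,1)$. In the dimensionless form used in \cite{CJTW}, the Rayleigh-B\'enard problem is
\begin{subequations}\label{RB}
\begin{gather}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\theta\eb_2,\qquad \nabla\cdot u=0,\\
\partial_t\theta-\kappa\Delta\theta+u\cdot\nabla\theta=u_2,
\end{gather}
\end{subequations}
with the stress-free boundary conditions
\begin{equation}\label{BC}
u_2=\partial_2u_1=\theta=0\qquad\text{at } x_2=0 \text{ and } x_2=1 .
\end{equation}
The Rayleigh and Prandtl numbers are $\Ra=1/(\nu\kappa)$ and $\Pr=\nu/\kappa$.

A wave traveling with speed $c$ becomes a steady state in the moving frame, where the velocity is $u-c\eb_1$, and its heat flux is unchanged. We therefore consider only steady states, with no restriction on the average of $u_1$. They are smooth on $\overline\Omega$ by elliptic regularity.

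We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $|S|$ for Lebesgue measure, and $\osc_S f=\sup_Sf-\inf_Sf$. Integrals are over $\Omega$ unless indicated otherwise. The notation $Q_1\lesssim Q_2$ stands for $Q_1\le cQ_2$ with an absolute constant $c$.

\subsection{The stream function}
Set $v=u/\kappa$ and $T=1-x_2+\theta$. Write $v=(\partial_2\psi,-\partial_1\psi)$ with $\psi$ periodic in $x_1$, and let $\omega=\partial_1v_2-\partial_2v_1$. A steady state satisfies
\begin{subequations}
\begin{gather}
v\cdot\nabla T=\Delta T,\label{Teq}\\
v\cdot\nabla\omega=\Pr\,(\Delta\omega+\Ra\,\partial_1T),\label{weq}\\
-\Delta\psi=\omega.\label{peq}
\end{gather}
\end{subequations}
On the lower plate $T=1$ and $\psi=0$. On the upper plate $T=0$ and $\psi$ equals a constant $\ptop$. On both plates $\omega=0$. The maximum principle gives $0\le T\le1$.

Since $v\cdot\nabla\psi=0$, we have the orthogonality property
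\begin{equation}\label{orth}
\int f(\psi)\,g(\phi)\;v\cdot\nabla\phi=0
\end{equation}
for smooth $\phi$ and Lipschitz $f,g$. It also holds with the integral restricted to a region bounded by streamlines.

\subsection{The Nusselt number}
By \eqref{Teq}, the heat flux
\begin{equation}\label{Nudef}
\Nu=\frac1L\int_0^L(v_2T-\partial_2T)\dd x_1
\end{equation}
does not depend on $x_2$. Multiplying \eqref{Teq} by $T$ and the momentum equation by $v$ gives the usual balances
\begin{equation}\label{bal}
\|\nabla T\|_2^2=L\,\Nu,\qquad \|\omega\|_2^2=\|\nabla v\|_2^2=\Ra\int v_2T=L\,\Ra\,(\Nu-1).
\end{equation}
The Poincar\'e inequality for $v_2$ then yields $1\le\Nu\le1+\Ra$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{Gam}
\|\omega\|_1\le\Gamma:=L\,(\Ra\,\Nu)^{1/2}.
\end{equation}

\subsection{A level set lemma}
For $L\ge1$ and $f\in H^1(\Omega)$ vanishing on the plates,
\begin{equation}\label{Sob}
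\|f\|_4\lesssim\|\nabla f\|_2 .
\end{equation}
The constant is independent of $L$, as one sees by summing over rectangles of width between $1$ and $2$.

\begin{lem}\label{Stamp}
Let $L\ge1$ and $t_0\ge0$, and let $f$ be Lipschitz and vanish on the plates. If $\|\nabla(f-t)_+\|_2^2\le F^2|\{f>t\}|$ for all $t\ge t_0$, then
\[
\sup f-t_0\lesssim F\,|\{f>t_0\}|^{1/4}.
\]
\end{lem}

\begin{proof}
This is Stampacchia's iteration \cite{KS}. By \eqref{Sob}, $m(t)=|\{f>t\}|$ satisfies $(t'-t)^4m(t')\le cF^4m(t)^2$ for $t'>t\ge t_0$. Take $t_j=t_0+d(1-2^{-j})$ with $d^4=2^8cF^4m(t_0)$. By induction $m(t_j)\le2^{-4j}m(t_0)$, and so $m(t_0+d)=0$.
\end{proof}

\section{Statement of results}\label{StateSect}

\begin{thm}\label{main}
Let $\Ra\ge10$, $0<\Pr<\infty$ and $L>0$, and set
\[
\Lambda=\max\{1,L\}\,\max\{1,\Pr\}.
\]
Every steady state and every traveling wave of \eqref{RB}, \eqref{BC} satisfies
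\begin{equation}\label{Nubnd}
\Nu\lesssim\Lambda^{2/23}\,\Ra^{9/23}\,\big(\log(\Lambda\Ra)\big)^{24/23}.
\end{equation}
Moreover, either $\Nu\lesssim\Ra^{1/3}$, or
\begin{equation}\label{wbnd}
\|\omega\|_\infty\lesssim\Lambda^{1/6}\,\Ra^{3/4}\,\Nu^{1/12}\,\log(\Lambda\Ra).
\end{equation}
\end{thm}

The bound \eqref{Nubnd} is uniform as $\Pr\to0$ and as $L\to0$. It is smaller than $\Ra^{2/5}$ by a power of $\Ra$ whenever $\Lambda\le\Ra^{a}$ with $a<1/10$.

A much shorter argument gives the classical exponent when the number of rising and falling plumes is controlled.

\begin{thm}\label{plumes}
Consider a steady state. Suppose that for every $x_2$ in a set $J\subset(0,1)$ with $|J|\ge1/2$, the circle $\mathbb{R}/L\mathbb{Z}$ can be divided into at most $N$ arcs, on each of which $u_2(\cdot,x_2)$ does not change sign. Then
\begin{equation}\label{Nbnd}
\Nu\lesssim1+(N/L)^{2/3}\,\Ra^{1/3}.
\end{equation}
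This holds for all $L>0$ and $0<\Pr\le\infty$, and for no-slip as well as stress-free plates.
\end{thm}

\section{A priori estimates}\label{AprioriSect}

\subsection{Bounds from the circulation}\label{CircSect}

Let $c\ge|\ptop|$ and $h>0$. The functions $\min\{(\pm\psi-c)_+,h\}$ vanish on both plates. Multiplying \eqref{peq} by them and using \eqref{Gam}, we obtain
\begin{equation}\label{circ}
\int_{\{c<\pm\psi<c+h\}}|\nabla\psi|^2\le h\,\Gamma .
\end{equation}

We first dispose of flows in which a strong stream runs all the way around the channel.

\begin{lem}\label{wind}
Let $h>0$. Suppose that $|\ptop|\ge h$, or that $|\psi|\ge2h$ on some smooth simple closed curve which is not contractible in $\Omega$. Then
\[
L\,\Nu\le L+2\Gamma/h .
\]
\end{lem}

\begin{proof}
Let $\phi$ be Lipschitz, equal to $1$ on the lower plate and $0$ on the upper one, with $v\cdot\nabla\phi=0$ a.e. Multiplying \eqref{Teq} by $\phi$ gives $L\,\Nu=\int\nabla\phi\cdot\nabla T$. Hence, by \eqref{bal},
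\begin{equation}\label{Dir}
L\,\Nu\le\|\nabla\phi\|_2^2 .
\end{equation}

Case I: $|\ptop|\ge h$. Take $\phi=1-\Psi$, where $\Psi=\min\{(\psi/\ptop)_+,1\}$. Since $\Psi-x_2$ vanishes on the plates and $|\Psi-x_2|\le1$,
\[
\|\nabla\Psi\|_2^2=\frac1{\ptop}\int\nabla\psi\cdot\nabla\Psi
=\frac1{\ptop}\int\omega\,(\Psi-x_2)+L\le\frac{\Gamma}{h}+L .
\]

Case II: $|\ptop|<h$. The given curve separates the plates. Take $\phi=1-\min\{(|\psi|-h)_+/h,1\}$ below it and $\phi=0$ above it. Then $\|\nabla\phi\|_2^2\le2\Gamma/h$ by \eqref{circ}.

In both cases the claim follows from \eqref{Dir}.
\end{proof}

\subsection{Oscillation inside a closed streamline}

By a \emph{disc} we mean an open set in $\Omega$ bounded by a smooth contractible simple closed curve in $\Omega$.

\begin{lem}\label{osclem}
Let $D$, $D'$ be discs with $\overline{D'}\subset D$. Suppose that $\psi=c$ on $\partial D$ and $\psi\ge c+h$ on $\partial D'$, where $c\ge|\ptop|$ and $h>0$. If $\phi\in C^2(\overline D)$ solves $v\cdot\nabla\phi=k\Delta\phi$ in $D$ for some $k>0$, then
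\begin{equation}\label{oscineq}
\osc_{D'}\phi\le\frac{26\sqrt{k\Gamma}}{h}\;\osc_D\phi .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $0\le\phi\le1$ and $\osc_D\phi=1$. Let $f(s)=\sin(\pi(s-c)/h)$ on $[c,c+h]$, and $f=0$ elsewhere. By \eqref{circ},
\begin{equation}\label{fp}
\int_D f'(\psi)^2|\nabla\psi|^2\le\frac{\pi^2\Gamma}{h}.
\end{equation}
Multiply the equation by $f(\psi)^2\phi$ and integrate over $D$. The advection term vanishes by \eqref{orth}, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{cacc}
\int_D f(\psi)^2|\nabla\phi|^2\le4\int_D f'(\psi)^2|\nabla\psi|^2\le\frac{4\pi^2\Gamma}{h}.
\end{equation}

By the maximum principle, the oscillation of $\phi$ on $D'$ equals that on $\partial D'$. We may assume it is positive. Fix $a,b$ with
\[
\min_{\partial D'}\phi<a<b<\max_{\partial D'}\phi .
\]
Again by the maximum principle, every component of $\{\phi>b\}$ in $\overline D$ meets $\partial D$. So there is a simple piecewise smooth arc in $\{\phi>b\}$ that crosses the annulus $D\setminus\overline{D'}$ from $\partial D'$ to $\partial D$. There is likewise such an arc in $\{\phi<a\}$. These disjoint arcs cut the annulus into two quadrilaterals. Let $Q$ be one of them.

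Let $g(s)=\sin^2(\pi(s-a)/(b-a))$ on $[a,b]$, and $g=0$ elsewhere. Let $P(s)=\int_c^sf^2$. By Stokes' theorem,
\[
\int_Q f(\psi)^2g(\phi)\dd\psi\wedge\mathrm{d}\phi=\oint_{\partial Q}P(\psi)\,g(\phi)\dd\phi .
\]
On the two arcs $g(\phi)=0$, and on $\partial D$ we have $P(\psi)=0$. On the side lying in $\partial D'$ we have $P(\psi)=h/2$, while $\phi$ runs between a value below $a$ and a value above $b$. Since $v\cdot\nabla\phi$ is, up to sign, the Jacobian of $(\psi,\phi)$, it follows that
\begin{equation}\label{deg}
\Big|\int_Q f(\psi)^2g(\phi)\;v\cdot\nabla\phi\,\Big|=\frac{h(b-a)}4 .
\end{equation}

The function $f(\psi)^2g(\phi)$ vanishes on all of $\partial Q$. We substitute $v\cdot\nabla\phi=k\Delta\phi$ in \eqref{deg}, integrate by parts, and use $|g'|\le\pi/(b-a)$ together with \eqref{fp} and \eqref{cacc}:
\begin{align*}
\frac{h(b-a)}4&\le k\int_D\Big(f(\psi)^2|g'(\phi)||\nabla\phi|^2+2f(\psi)|f'(\psi)||\nabla\psi||\nabla\phi|\Big)\\
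&\le\frac{k\Gamma}{h}\Big(\frac{4\pi^3}{b-a}+4\pi^2\Big).
\end{align*}
As $b-a\le1$, we get $(b-a)^2\le16\pi^2(\pi+1)k\Gamma/h^2\le 26^2k\Gamma/h^2$. Now let $a$ and $b$ tend to the extreme values of $\phi$ on $\partial D'$.
\end{proof}

\subsection{Bounds in the cores}\label{CoreSect}

We now begin the proof of Theorem \ref{main}. A solution with period $L<1$ also has a period in $[1,2)$, and this change at most doubles $\Lambda$. So we assume $L\ge1$. Set
\begin{equation}\label{hdef}
R=\Lambda\,\Ra,\qquad h=60\,\big(\max\{1,\Pr\}\,\Gamma\big)^{1/2}=60\,\Lambda^{1/2}(\Ra\,\Nu)^{1/4}.
\end{equation}
Note that $L\,\Ra\le R$ and $1\le\Gamma\le2R$.

If the hypothesis of Lemma \ref{wind} holds for this $h$, then $\Nu\le1+(\Ra\,\Nu)^{1/4}$. In that case $\Nu\lesssim\Ra^{1/3}$ and the theorem is proved. Through Section \ref{FluxSect} we therefore assume that
\begin{equation}\label{H}
\begin{gathered}
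|\ptop|<h,\ \text{ and every smooth simple closed curve}\\
\text{on which $|\psi|\ge2h$ is contractible.}
\end{gathered}
\end{equation}
The reflection $x_1\mapsto-x_1$ maps steady states to steady states, reverses the signs of $\psi$ and $\omega$, and preserves \eqref{H}. We use it to treat only one sign in each statement.

We need a crude bound to start from. For $t\ge0$, multiply \eqref{weq} by $\chi_t=(\omega-t)_+$. The advection term vanishes, and
\begin{equation}\label{ens}
\|\nabla\chi_t\|_2^2=-\Ra\int T\,\partial_1\chi_t .
\end{equation}
Since $0\le T\le1$, this gives
\begin{equation}\label{ens2}
\|\nabla\chi_t\|_2^2\le\Ra^2\,|\{\omega>t\}| .
\end{equation}
By Lemma \ref{Stamp} and reflection,
\begin{equation}\label{crude}
\|\omega\|_\infty\lesssim\Ra\,L^{1/4}\le R .
\end{equation}

Let $n$ be the least integer with $2^{-n}\le c_*R^{-21}$, where $c_*\in(0,1)$ is a small absolute constant fixed below. Thus $n\lesssim\log R$. By Sard's theorem we can choose levels $c_0,\dots,c_{2n}$ such that each $\pm c_j$ is a regular value of $\psi$, and
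\[
2h\le c_0\le3h,\qquad h\le c_{j+1}-c_j\le2h .
\]
We call the components of $\{|\psi|>c_{2n}\}$ the \emph{cores}, and set
\begin{equation}\label{qdef}
q=c_{2n}+h\lesssim nh .
\end{equation}

\begin{lem}\label{core}
If $c_*$ is small enough, then on every core $K$
\begin{equation}\label{coreosc}
\osc_KT\le R^{-20},\qquad\osc_K\omega\le R^{-20}.
\end{equation}
Furthermore,
\begin{equation}\label{coregrad}
\int_{\{|\psi|>q\}}|\nabla\omega|^2\lesssim R^{-38},
\end{equation}
and
\begin{equation}\label{sign}
\psi\ge-q\quad\text{wherever}\quad\omega\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Let $K$ be a core on which $\psi>0$, and let $K_j$ be the component of $\{\psi>c_j\}$ that contains it. By \eqref{H}, $K_j$ stays away from the plates and is bounded by finitely many smooth contractible curves. One of these encloses $K_j$. Let $D_j$ be the disc it bounds. Then $\psi=c_j$ on $\partial D_j$, $\overline{D_{j+1}}\subset D_j$, and $K\subset D_{2n}$.

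For $k=1$ and $k=\Pr$, the factor in \eqref{oscineq} is less than $1/2$ by \eqref{hdef}. Applying Lemma \ref{osclem} $n$ times to $T$ gives
\begin{equation}\label{Tosc}
\osc_{D_n}T\le2^{-n}.
\end{equation}

On $D_n$ write $\omega=\omega'+\omega''$, where $\omega''$ solves the linear problem
\[
v\cdot\nabla\omega''=\Pr\,(\Delta\omega''+\Ra\,\partial_1T)\ \text{ in }D_n,\qquad\omega''=0\ \text{ on }\partial D_n .
\]
The identity \eqref{ens} holds for $\pm\omega''$, up to sign, and is unchanged if a constant is subtracted from $T$. So by \eqref{Tosc}, the functions $\pm\omega''$, extended by zero, satisfy the hypothesis of Lemma \ref{Stamp} with $F=2^{-n}\Ra$. Hence $|\omega''|\lesssim2^{-n}R$.

The remainder $\omega'$ solves $v\cdot\nabla\omega'=\Pr\,\Delta\omega'$, and $\osc_{D_n}\omega'\lesssim R$ by \eqref{crude}. Another $n$ applications of Lemma \ref{osclem} give $\osc_{D_{2n}}\omega'\lesssim2^{-n}R$. Thus $\osc_K\omega\lesssim c_*R^{-20}$. Together with \eqref{Tosc} and reflection, this proves \eqref{coreosc} for small $c_*$.

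For \eqref{coregrad}, let $\zeta=\min\{(|\psi|-c_{2n})_+/h,1\}$. Let $T_K$ and $\omega_K$ be values taken by $T$ and $\omega$ on a core $K$. Multiply \eqref{weq} by $\zeta^2(\omega-\omega_K)$ and integrate over $K$. By \eqref{orth},
\[
\int_K\zeta^2|\nabla\omega|^2=-2\int_K\zeta(\omega-\omega_K)\nabla\zeta\cdot\nabla\omega
-\Ra\int_K(T-T_K)\,\partial_1\big(\zeta^2(\omega-\omega_K)\big).
\]
Young's inequality and \eqref{coreosc} give
\[
\int_K\zeta^2|\nabla\omega|^2\lesssim R^{-40}\Big(\int_K|\nabla\zeta|^2+\Ra^2|K|\Big).
\]
We sum over the cores. By \eqref{circ}, $\|\nabla\zeta\|_2^2\le2\Gamma/h\le R$, and also $\Ra^2L\le R^2$. Since $\zeta=1$ on $\{|\psi|>q\}$, we obtain \eqref{coregrad}.

Finally, a point with $\psi<-q$ lies in a core on which $\psi<0$. The minimum of $\psi$ over that core is attained in its interior, and there $\omega=-\Delta\psi\le0$. By \eqref{coreosc}, $\omega\le R^{-20}<1$ on the whole core. This proves \eqref{sign}.
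\end{proof}

\subsection{An $L^\infty$ bound on vorticity}\label{VortSect}

We measure the level sets of $\omega$ only where the stream function is small. Let
\[
\mathcal N=\{|\psi|\le q\},\qquad\mu(t)=|\mathcal N\cap\{\omega>t\}|,\qquad t\ge1 .
\]
Splitting the right side of \eqref{ens} between $\mathcal N$ and its complement, we have
\[
\|\nabla\chi_t\|_2^2\le\Ra\,\mu(t)^{1/2}\|\nabla\chi_t\|_2+\Ra\,L^{1/2}\Big(\int_{\{|\psi|>q\}}|\nabla\omega|^2\Big)^{1/2}.
\]
By Young's inequality and \eqref{coregrad}, there is $\eta\lesssim R^{-18}$, independent of $t$, such that
\begin{equation}\label{upper}
\|\nabla\chi_t\|_2^2\le\Ra^2\big(\mu(t)+\eta\big).
\end{equation}

For a lower bound we use \eqref{sign}. On the support of $\chi_t$ the function $V=\psi+2q$ satisfies
\[
V\ge q>0,\qquad-\Delta V=\omega\ge t .
\]
This support does not meet the plates, because $\omega=0$ there. We may therefore multiply $-\Delta V=\omega$ by $\chi_t^2/V$ and integrate by parts. This is the usual ground state proof of a Hardy inequality (see, e.g., \cite{Dav}), and it gives
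\[
\int\frac{\omega}{V}\,\chi_t^2=\int\Big(2\,\frac{\chi_t}{V}\,\nabla V\cdot\nabla\chi_t-\frac{\chi_t^2}{V^2}|\nabla V|^2\Big)\le\|\nabla\chi_t\|_2^2 .
\]
The integrand on the left is nonnegative, and $V\le3q$ on $\mathcal N$. Hence, for every $s>0$,
\begin{equation}\label{lower}
\frac{t\,s^2}{3q}\,\mu(t+s)\le\frac{t}{3q}\int_{\mathcal N}\chi_t^2\le\|\nabla\chi_t\|_2^2 .
\end{equation}

Now take
\[
t_0=(6n^2q\,\Ra^2)^{1/3}\ge1,\qquad s=t_0/n,
\]
so that $t_0s^2/(3q)=2\Ra^2$. Combining \eqref{upper} and \eqref{lower}, we find
\[
\mu(t+s)\le\tfrac12\big(\mu(t)+\eta\big)\qquad\text{for all }t\ge t_0 .
\]
After $n$ steps,
\[
\mu(2t_0)\le2^{-n}L+\eta\lesssim R^{-18}.
\]
Then \eqref{upper} gives $\|\nabla\chi_{2t_0}\|_2^2\lesssim R^{-16}$, and by \eqref{Sob}
\[
|\{\omega>2t_0+1\}|\le\|\chi_{2t_0}\|_4^4\lesssim R^{-32}.
\]
Lemma \ref{Stamp} and \eqref{ens2}, applied from the level $2t_0+1$, show that
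\[
\sup\omega-(2t_0+1)\lesssim\Ra\,R^{-8}\le1 .
\]
By reflection the same bound holds for $-\omega$. In view of \eqref{qdef}, there is an absolute constant $c_1\ge4$ such that
\begin{equation}\label{Mdef}
\|\omega\|_\infty\le M:=c_1\,n\,(\Ra^2h)^{1/3}.
\end{equation}
Substituting \eqref{hdef} gives \eqref{wbnd}.

\subsection{Bound on the heat flux}\label{FluxSect}

For a horizontal wavenumber of modulus $k>0$, the Dirichlet Green's function of $-\partial_2^2+k^2$ on $(0,1)$ satisfies
\[
0\le kG_k(z,y)=\frac{\sinh(k\min\{z,y\})\,\sinh(k(1-\max\{z,y\}))}{\sinh k}
\le\tfrac12\big(1-e^{-2k\min\{z,y\}}\big)e^{-k|z-y|}.
\]
The right side is at most $1/2$. For $y\ge2z$ it is at most $kz\,e^{-ky/2}\le z/y$. Thus $kG_k(z,y)\le\min\{1/2,z/y\}$ for all $k$. Since $v_2=-\partial_1\psi$, it follows from \eqref{peq}, Parseval's identity and Minkowski's inequality that, for $0<z\le1/2$,
\[
\Big(\frac1L\int_0^Lv_2(x_1,z)^2\dd x_1\Big)^{1/2}\le M\int_0^1\min\Big\{\frac12,\frac zy\Big\}\dd y=Mz\Big(1+\log\frac1{2z}\Big).
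\]
We average \eqref{Nudef} over $0<x_2<\delta\le1/2$ and use $0\le T\le1$ to get
\[
\Nu\lesssim\frac1\delta+M\delta\log\frac1\delta .
\]
Choose $\delta=(nM)^{-1/2}$. Since $h\lesssim R$, we have $\log(1/\delta)\lesssim n$, and so $\Nu^2\lesssim nM$. By \eqref{Mdef} and \eqref{hdef},
\[
\Nu^6\lesssim n^6\,\Ra^2h\lesssim n^6\Lambda^{1/2}\,\Ra^{9/4}\,\Nu^{1/4}.
\]
Solving for $\Nu$ gives \eqref{Nubnd} and completes the proof of Theorem \ref{main}. \qed

\subsection{A bound by the number of plumes}

We turn to Theorem \ref{plumes}, and no longer assume $L\ge1$ or \eqref{H}. We use only \eqref{Teq}, \eqref{peq}, \eqref{bal} and Section \ref{CircSect}. All of these hold for no-slip plates and at infinite Prandtl number.

We claim that for every $h>0$
\begin{equation}\label{claim}
L\,\Nu\lesssim L+Nh+\Gamma/h .
\end{equation}
By Lemma \ref{wind} we may assume $|\ptop|<h$. Let
\[
f(s)=\min\{(|s|-h)_+/h,1\},\qquad\xi(x_2)=|J\cap(x_2,1)|/|J| .
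\]
Averaging \eqref{Nudef} over $J$ gives $L\,\Nu=I_1+I_2+I_3$, where
\begin{gather*}
I_1=\int|\xi'|\,f(\psi)\,(v_2T-\partial_2T),\\
I_2=\int|\xi'|\,(1-f(\psi))\,v_2T,\qquad I_3=-\int|\xi'|\,(1-f(\psi))\,\partial_2T .
\end{gather*}
The field $vT-\nabla T$ is divergence free, and $\xi f(\psi)$ vanishes on the plates. Pairing the field with $\nabla(\xi f(\psi))$, and then using \eqref{circ} and \eqref{bal}, we obtain
\[
I_1=-\int\xi\,f'(\psi)\,\nabla\psi\cdot\nabla T\le(2\Gamma/h)^{1/2}(L\,\Nu)^{1/2}.
\]
For $x_2\in J$, the stream function is monotone on each of the given arcs. So the integral of $(1-f(\psi))|v_2|$ over one arc is at most $\int_{\mathbb R}(1-f)=3h$, and $I_2\le3Nh$. By the Cauchy-Schwarz inequality, $I_3\le(2L)^{1/2}(L\,\Nu)^{1/2}$. Young's inequality now gives \eqref{claim}.

With $h=(\Gamma/N)^{1/2}$, \eqref{claim} becomes $\Nu\lesssim1+(N/L)^{1/2}(\Ra\,\Nu)^{1/4}$, and \eqref{Nbnd} follows. \qed

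\section{Implications for maximal heat transport}\label{ImplSect}

Fix $L$ and $\Pr<\infty$. By Theorem \ref{main}, the bound of \cite{DJLW} is not approached by steady states or traveling waves. If steady states maximize the heat transport, as conjectured, then \eqref{Nubnd} holds for every solution. Conversely, a family of solutions with $\Nu\gtrsim\Ra^\gamma$ for some $\gamma>9/23$ would, at large $\Ra$, be unsteady in every moving frame and would disprove the conjecture.

Theorem \ref{plumes} shows that the power $1/3$ found for rolls in \cite{CC,WGLCD} cannot be exceeded by steady states with a bounded number of plumes per unit length. A steady state with $\Nu\gg\Ra^{1/3}$ needs a number of plumes of order at least $L(\Nu^3/\Ra)^{1/2}$, on at least half of all horizontal lines. We do not know whether such states exist, and we have no reason to think that $9/23$ is sharp.

The proof of Theorem \ref{main} has three limitations. Steadiness is essential in Lemma \ref{osclem}, since it makes the stream function constant along particle paths. The vorticity is homogenized by inertia, so the argument gives nothing at infinite Prandtl number. Finally, Section \ref{VortSect} needs $\omega=0$ on the plates. In particular, the question raised in \cite{CJTW} of better bounds on the no-slip attractor is not addressed here.

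\end{document}
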